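\documentclass{amsart}
\usepackage{fullpage,amssymb,mathrsfs}

\newcommand{\st}[1]{\mathscr{#1}}
\newcommand{\orb}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\id}{id}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Compactified Hurwitz spaces via covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Deopurkar's theorem that the stack of degree $d$ covers of pointed orbinodal curves, with branch points allowed to collide, is algebraic, and is proper and of Deligne--Mumford type over the stack of branch divisors. Locally on the latter, we exhibit it as a retract of a stack of diagrams of reduced covers of $\PP^1$. The trace map and the Riemann--Hurwitz formula control what happens at the nodes. The proof needs no moduli of orbinodal curves or of sheaves on them, and it uses the valuative criterion only for covers of $\PP^1$.
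\end{abstract}

\maketitle

\section{Introduction}

A Hurwitz space can be compactified in many ways, depending on what is allowed to happen when branch points approach each other. For the admissible covers of Harris and Mumford \cite{HM}, and for their twisted version due to Abramovich, Corti and Vistoli \cite{ACV}, the base curve grows new components that keep the branch points apart. Deopurkar \cite{Deo} lets them collide, at the price of singularities on the cover. His compactifications all come from one theorem, and the purpose of this paper is to give a simpler proof of it.

Here is the statement, with the precise definitions left for later. Let $\st M$ be the stack of pointed nodal curves $P$ with an effective divisor that avoids the nodes and the marked points. Let $\st H^d$ be the stack of degree $d$ covers $\orb C\to\orb P$, where $\orb P$ is an orbifold structure on such a curve, and the branch locus is such a divisor. Taking the branch divisor defines a morphism $\br\colon\st H^d\to\st M$.

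\begin{thmintro}[Deopurkar; Theorem~\ref{thm:main}]
The stacks $\st M$ and $\st H^d$ are algebraic and locally of finite type, and $\br$ is representable by proper Deligne--Mumford stacks.
\end{thmintro}

The version for connected covers with fixed genera \cite[Theorem~A]{Deo} follows by passing to open and closed substacks. Restricting to Hassett's spaces of weighted pointed curves \cite{Has} gives the proper stacks of weighted admissible covers.

The proof in \cite{Deo} follows the theory of twisted stable maps \cite{AV}. It starts from Olsson's stack of orbinodal curves \cite{Ols}, and constructs the stack of vector bundles on these curves using generating sheaves and Quot spaces for stacks \cite{OS}. It then proves a boundedness theorem for such bundles. Finally it checks two valuative criteria, treating smoothed nodes, persistent nodes, marked points and branch points in turn. The later theories of orbifold quasimaps \cite{CCK,DI} give properness theorems for general quotient targets, and also belong to the moduli theory of maps from orbinodal curves.

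We use none of these results. Our argument has three steps.
\begin{enumerate}
\item Reduced covers of $\PP^1$ with fixed degree and genus form a proper Deligne--Mumford stack, and the maps between two such covers form a finite scheme. Hence diagrams of such covers also form proper stacks.
\item Locally on $\st M$, the curve $P$ is itself a reduced cover of $\PP^1$. For a map $X\to P$ of reduced covers, it is a closed condition that the trace $O_X\to O_P$ be regular at the nodes. Given this condition, the Riemann--Hurwitz formula becomes an inequality, with equality exactly when $X$ is nodal over the nodes and smooth over the marked points. So these properties can be enforced by closed conditions.
\item A cover $\orb C\to\orb P$ is determined by a diagram of two ordinary curves: the coarse space of $\orb C$, and the coarse space of its $d$th fiber power. This makes $\st H^d$, locally on $\st M$, a retract of a proper stack of diagrams. A retract inherits at once all the properties asserted in the theorem.
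\end{enumerate}

Several ingredients are borrowed. The first step is a simple case of the theory of branchvarieties of Alexeev and Knutson \cite{AK}; we prove it in full, using their integral closure argument. The passage between orbinodal curves and curves with a group action comes from \cite[\S4.3]{ACV}, whose authors point out that it allows a direct construction of the stack of twisted Galois covers. Our Riemann--Hurwitz count is akin to the branch divisor formula of \cite{FP}, and admissibility is shown to be a closed condition by a different method in \cite{Li}. The fiber power stands in for the Galois closure of \cite{BS}, which is a subscheme of it but need not be flat. As far as we know, the use of the trace in the second step and the retraction in the third are new.

Section~\ref{sec:prelim} lists the standard facts we need and recalls orbinodal curves. Section~\ref{sec:stack} defines $\st H^d$ and states the theorem. Section~\ref{sec:proof} carries out the three steps.

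\subsection*{Conventions}
As in \cite{Deo}, the ground field $\mathbf K$ has characteristic zero, schemes are locally Noetherian over $\mathbf K$, and algebraic stacks are those of \cite{LMB}. The letter $k$ denotes an algebraically closed extension of $\mathbf K$. For a geometric point $x$ of $X$, the ring $O_{X,x}$ is the strictly henselian local ring. A superscript $\sh$ means strict henselization at the origin of the closed fiber. A condition on families over $T$ is \emph{closed} if it is represented by a closed subscheme of $T$. We drop pushforwards along finite morphisms from the notation, and we keep the name of an object after a base change. Throughout, $d\geq1$ is fixed and $G$ is the symmetric group on $d$ letters.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite covers and families}
A finite flat morphism $\pi\colon X\to Y$ has a trace $\tr_\pi\colon O_X\to O_Y$ and a trace form $(a,b)\mapsto\tr_\pi(ab)$. The determinant of this form is the \emph{discriminant}. Its zero scheme $\br\pi\subset Y$ is the complement of the locus over which $\pi$ is \'etale. For $Y=\spec k$, the rank of the trace form is the number of points of $X$.

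We use the following standard facts.
\begin{enumerate}
\item[(F1)] Let $Y\to T$ be projective and let $E,F$ be coherent sheaves on $Y$, with $F$ flat over $T$. The functor $T'\mapsto\Hom(E_{T'},F_{T'})$ is represented by a scheme affine and of finite type over $T$ \cite[III, 7.7.8--9]{EGA}. In particular, the vanishing of a given map $E\to F$ is a closed condition.
\item[(F2)] The stack of vector bundles on $\PP^1$ and the stack of proper connected nodal curves are algebraic and locally of finite type; see \cite[4.6.2.1]{LMB} and \cite[Moduli of Curves]{Stacks}.
\item[(F3)] Let $Y\to T$ be flat and of finite type. A morphism to $Y$ from another such $T$-scheme is flat if it is flat on fibers. A map of $T$-flat coherent sheaves on $Y$ that is injective on fibers is injective, with $T$-flat cokernel. If $Y\to T$ has reduced fibers, then a section of a vector bundle on $Y$ that vanishes on a fiberwise dense open set is zero \cite[IV, \S\S11.3, 11.10]{EGA}.
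\end{enumerate}

\begin{lemma}\label{lem:projection}
A proper nodal curve $P\to S$ admits, \'etale locally on $S$, a finite flat morphism to $\PP^1_S$.
\end{lemma}
\begin{proof}
Fix a geometric fiber. \'Etale locally, there are sections of the smooth locus meeting all its components. On this fiber, a large multiple of their sum gives an ample line bundle with no $H^1$ and with two sections that have no common zero. After shrinking $S$, the two sections lift and define a finite morphism to $\PP^1_S$. It is flat by (F3).
\end{proof}

\subsection{Orbinodal curves}
Let $P\to S$ be a nodal curve with disjoint sections $\sigma_1,\dots,\sigma_n$ of its smooth locus, and let $\sigma$ be their union. The nodes and marked points of the geometric fibers are called \emph{special points}. We denote their complement by $V\subset P$.

Let $p$ be a special point over $s\to S$, and set $\Lambda=O_{S,s}$. A \emph{chart} at $p$ is a $\Lambda$-algebra $O$ with an action of $\mu_r$ and an identification $O^{\mu_r}=O_{P,p}$, of the following form.
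\begin{itemize}
\item At a node, $O=(\Lambda[u,v]/(uv-t))^{\sh}$ for a non-unit $t\in\Lambda$, and $\zeta\in\mu_r$ acts by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$.
\item At a marked point, $O=\Lambda[u]^{\sh}$, the action is $u\mapsto\zeta u$, and $u^r$ is an equation of $\sigma$.
\end{itemize}

\begin{definition}[\cite{AV,Ols}]
A \emph{pointed orbinodal curve} over $(P;\sigma)$ is a Deligne--Mumford stack $\orb P$ with a proper coarse space map $\rho\colon\orb P\to P$, such that $\rho$ is an isomorphism over $V$, and $\orb P\times_P\spec O_{P,p}\cong[\spec O/\mu_r]$ for some chart $O$ at each special point $p$.
\end{definition}

Charts will be produced by the following well-known normal form.

\begin{lemma}\label{lem:normal}
Let a finite group act, over $T$, on a flat family $X\to T$ of nodal curves, not necessarily proper. Let $x$ be a closed point of a geometric fiber $X_s$, let $H$ be its stabilizer, and set $\Lambda=O_{T,s}$. Assume that $x$ is algebraic over the image of $s$ in $T$, and that $H$ preserves each branch of $X_s$ at $x$. Then $O_{X,x}$ is $\Lambda[u]^{\sh}$ or $(\Lambda[u,v]/(uv-t))^{\sh}$, where $t\in\Lambda$ and the coordinates are eigenvectors of $H$.
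\end{lemma}
\begin{proof}
Choose a basis of the cotangent space of $X_s$ at $x$ dual to the tangent lines of the branches. It consists of eigenvectors, and averaging lifts them to eigenvectors in $O_{X,x}$. This settles the smooth case.

At a node we get an equivariant surjection $\Lambda[u,v]^{\sh}\to O_{X,x}$. By flatness and averaging, its kernel is generated by an eigenvector $F$ whose leading term on the closed fiber is $uv$. By Hensel's lemma, $\partial_uF=\partial_vF=0$ has a unique solution in the maximal ideal of $\Lambda$. This solution is fixed by $H$, so we may translate it to the origin. Then
\[ F=au^2+buv+cv^2-t, \]
where $t\in\Lambda$, the element $b$ is a unit, and $a,c$ are not. By averaging, we may assume that all four terms transform like $uv$. The equation $z^2-bz+ac=0$ has a unique unit root $z$, which is therefore invariant. Now $F=(zu+cv)(v+au/z)-t$, and the two factors are the required coordinates.
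\end{proof}

A node as in the lemma is \emph{balanced} if $H$ acts on its cotangent space with determinant one. At an unbalanced node we have $t=0$, since $t=uv$ is invariant and also has a nontrivial character.

\section{The Big Hurwitz Stack}\label{sec:stack}

We recall the two stacks of \cite[\S3]{Deo}, in the language of finite covers.

\begin{definition}
An object of $\st M$ over $S$ is a triple $(P;\Sigma;\sigma)$. Here $P\to S$ is a proper connected nodal curve, possibly an algebraic space; $\sigma=(\sigma_1,\dots,\sigma_n)$ consists of $n\geq0$ disjoint sections of the smooth locus; and $\Sigma\subset P$ is an $S$-flat effective Cartier divisor contained in $V$.
\end{definition}

We always write $U=P\setminus\Sigma$, so that $P=U\cup V$.

\begin{definition}
An object of $\st H^d$ over $S$ is a proper connected pointed orbinodal curve $(\orb P\to P\to S;\sigma)$ with a finite flat morphism $\phi\colon\orb C\to\orb P$ of degree $d$, subject to two conditions.
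\begin{enumerate}
\item In every fiber, $\phi$ is \'etale over the special points and the generic points.
\item The classifying map of $\phi$ is representable. That is, the automorphism group of each geometric point of $\orb P$ acts faithfully on the fiber of $\phi$.
\end{enumerate}
Morphisms are Cartesian diagrams, taken up to $2$-isomorphism.
\end{definition}

By the first condition, $(P;\br\phi;\sigma)$ is an object of $\st M$. This defines $\br\colon\st H^d\to\st M$.

\begin{theorem}[Main]\label{thm:main}
The stacks $\st M$ and $\st H^d$ are algebraic and locally of finite type over $\mathbf K$. The morphism $\br\colon\st H^d\to\st M$ is representable by Deligne--Mumford stacks, and it is proper.
\end{theorem}

Before the proof, we describe the objects of $\st H^d$ without stacks, following \cite[\S4.3]{ACV}. The \emph{torsor of orderings} of an \'etale cover of degree $d$ is the $G$-torsor formed by the tuples with distinct entries in its $d$th fiber power.

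\begin{proposition}\label{prop:triples}
The objects of $\st H^d$ over $(P;\Sigma;\sigma)$ are equivalent, compatibly with base change, to the triples $(C_V,Z,\theta)$ of the following kind.
\begin{enumerate}
\item $C_V\to V$ is finite and flat of degree $d$, with branch divisor $\Sigma$.
\item $Z\to U$ is finite, and $G$ acts on $Z$ over $U$. For each special point $p$, the pullback of $Z$ to $\spec O_{P,p}$ is isomorphic to $(G\times\spec O)/\mu_r$, for some chart $O$ and some embedding $\mu_r\subset G$.
\item $\theta$ is an equivariant isomorphism, over $U\cap V$, from $Z$ to the torsor of orderings of $C_V$.
\end{enumerate}
In particular, $\st H^d$ satisfies \'etale descent.
\end{proposition}
\begin{proof}
Given $\orb C\to\orb P$, let $C_V=\orb C|_V$ and let $Z\to\orb P|_U$ be the torsor of orderings. This torsor is trivial on a chart, so there it is given by a homomorphism $\mu_r\to G$. Representability says that these homomorphisms are injective. Thus $Z$ is an algebraic space with the local form (2). It is proper and quasi-finite over $U$, hence finite.

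Given a triple, obtain $\orb P$ by gluing $[Z/G]$ to $V$, and obtain $\orb C$ by gluing $[(Z\times\{1,\dots,d\})/G]$ to $C_V$. These constructions are mutually inverse on objects and on morphisms. Indeed, \'etale covers of degree $d$ are equivalent to $G$-torsors, and stacks representable over $U\times BG$ are equivalent to algebraic spaces over $U$ with a $G$-action. The last assertion follows from descent for finite morphisms.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{That reduced covers of the line form a proper stack}

A \emph{reduced cover} over $T$ is a finite flat morphism $X\to\PP^1_T$ such that $X\to T$ has reduced fibers. The last requirement is open, since it says that the discriminant does not vanish identically on any fiber. Let $\st R_{m,e}$ be the stack of reduced covers of degree $m$ whose fibers have $\chi(O_X)=e$.

\begin{proposition}[cf.\ \cite{AK}]\label{prop:line}
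\leavevmode
\begin{enumerate}
\item For reduced covers $X$ and $Y$ over $T$, the $\PP^1$-morphisms $X\to Y$ are parametrized by a finite $T$-scheme.
\item $\st R_{m,e}$ is a proper Deligne--Mumford stack over $\mathbf K$.
\end{enumerate}
\end{proposition}
\begin{proof}
In this proof, $R$ is a discrete valuation ring with uniformizer $t$ and fraction field $K$.

(1) By (F1), the algebra maps $O_Y\to O_X$ form a scheme affine and of finite type over $T$. It remains to check the valuative criterion, so take $T=\spec R$. Suppose that $a$ is a local section of $O_X$ and that $a/t^j$ is integral over $O_X$, with $j\geq1$. Clearing denominators in an integral equation shows that $a$ is nilpotent modulo $t$. The special fiber is reduced, so $t$ divides $a$. Hence $O_X$ is integrally closed in $O_X[1/t]$. Since $O_Y$ is integral over $O_{\PP^1_R}$, every algebra map $O_Y[1/t]\to O_X[1/t]$ carries $O_Y$ into $O_X$.

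(2) An algebra structure on a vector bundle $E$ consists of maps $O\to E$ and $E\otimes E\to E$ satisfying some identities. By (F1) and (F2), $\st R_{m,e}$ is therefore algebraic, and of finite type over the stack of vector bundles on $\PP^1$. A reduced cover over a field has $H^0(O_X(-1))=0$. The bundles with $H^0(E(-1))=0$, rank $m$ and $\chi(E)=e$ form an open substack. It has finitely many points, namely the $\bigoplus O(a_i)$ with $a_i\leq0$ and $\sum(a_i+1)=e$. So $\st R_{m,e}$ is of finite type. Its diagonal is finite by (1), and unramified because finite group schemes in characteristic zero are \'etale. Thus it is separated and Deligne--Mumford.

It remains to extend a reduced cover $X_K$ over $R$, after a finite extension. Let $L$ be its algebra of rational functions. Let $R_\eta$ be the Zariski local ring of $\PP^1_R$ at the generic point of the special fiber, and let $B$ be its integral closure in $L$. The ramification indices of $B$ divide $m!$. By Abhyankar's lemma \cite[X, 3.6]{SGA1}, after adjoining an $m!$th root of $t$ to $R$ we may assume that $B$ is \'etale over $R_\eta$.

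Define $O_X$ as the integral closure of $O_{\PP^1_R}$ in $O_{X_K}$. On a standard open set $\spec R[x]$, write these two algebras as $A\subset A_K$. Then $A[1/t]=A_K$, and $A$ is finite over $R[x]$ because $R[x]$ is normal and $L$ is \'etale over $K(x)$. An element of $A_K\cap B$ has a characteristic polynomial with coefficients in $K[x]\cap R_\eta=R[x]$. Hence $A=A_K\cap B$, and $A/tA$ embeds in $B/tB$. So $A/tA$ is reduced, and torsion-free over $(R/t)[x]$. By (F3), $X$ is a reduced cover over $R$.
\end{proof}

\subsection{That admissibility is a closed condition}\label{sec:closed}

Let $P\to T$ be a nodal curve, and let $\pi\colon X\to P$ be a finite morphism that is flat over the smooth locus of $P\to T$. We say that $\pi$ \emph{has a trace} if $\tr_\pi$ extends from the smooth locus to an $O_P$-linear map $O_X\to O_P$. The extension is unique by (F3).

\begin{lemma}\label{lem:rh}
Let $(P;\sigma)$ be a proper connected $n$-pointed nodal curve over $k$. Let $X$ be reduced of pure dimension one, and let $\pi\colon X\to P$ be a finite morphism that has a trace. Then $\pi$ has the same degree $m$ over every component, and every point over a node has a branch over each branch of that node. Moreover,
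\begin{equation}\label{eq:rh}
\#\pi^{-1}(\sigma)\ \geq\ \deg\br(\pi|_V)+mn+2\chi(O_X)-2m\chi(O_P).
\end{equation}
Equality holds if and only if all points over marked points are smooth and all points over nodes are nodes.
\end{lemma}
\begin{proof}
Let $x$ lie over a node $p$, and consider the idempotent of $O_X\otimes O_{P,p}$ that corresponds to $x$. On either branch at $p$, its trace is the local degree of $(X,x)$ over that branch. The trace lies in $O_{P,p}$, so the two local degrees are equal. This proves the first two assertions.

For $x\in X$, let $b_x$ be the number of branches, let $\delta_x$ be the colength of $O_{X,x}$ in its normalization, and set $\epsilon_x=2\delta_x-b_x$. We have $\delta_x\geq b_x-1$. It follows that $\epsilon_x=-1$ at a smooth point, $\epsilon_x=0$ at a node, and $\epsilon_x>0$ at every other point. The Riemann--Hurwitz formula for the map of normalizations reads
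\[
2m\chi(O_P)-2\chi(O_X)=\sum_{p\text{ smooth}}\Bigl(m+\sum_{x\mapsto p}\epsilon_x\Bigr)+\sum_{p\text{ node}}\ \sum_{x\mapsto p}\epsilon_x .
\]
The term in parentheses is the order of the discriminant at $p$. Indeed, this order is $m-\sum b_x$ for the normalization of $X$, and passing to a subalgebra of colength $\delta$ adds $2\delta$. Therefore the left side of \eqref{eq:rh} exceeds the right side by
\[ \sum_{\pi(x)\in\sigma}(\epsilon_x+1)+\sum_{\pi(x)\text{ node}}\epsilon_x . \]
No point over a node is smooth, so every term is nonnegative. The terms all vanish exactly in the stated case.
\end{proof}

In the rest of this subsection and in the next, we fix an object $(P;\Sigma;\sigma)$ of $\st M$ over a connected affine scheme $S$, and a finite flat morphism $f\colon P\to\PP^1_S$. All schemes $T$ are over $S$. Note that $P$ is a reduced cover. Any $\PP^1$-morphism from a reduced cover to $P$ is finite, and by (F3) it is flat over the smooth locus.

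\begin{definition}\label{def:admissible}
Let $m\geq1$, and let $D$ be a positive multiple of $\Sigma$. An object of $\st N(m,D)$ over $T$ is a reduced cover $X$ of degree $m\deg f$ with a $\PP^1$-morphism $\pi\colon X\to P$ such that
\begin{enumerate}
\item[(a)] $\pi$ has a trace;
\item[(b)] the discriminant of $\pi|_V$ vanishes on the subscheme $D$;
\item[(c)] the locally constant integer
\[ c=\deg D+mn+2\chi(O_{X_s})-2m\chi(O_{P_s}) \]
satisfies $0\leq c\leq mn$, and the minors of size $c+1$ of the trace form of $\pi^{-1}(\sigma)\to T$ vanish.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:admissible}
$\st N(m,D)$ is a proper Deligne--Mumford stack over $S$. Each of its objects has $\br(\pi|_V)=D$. In each geometric fiber, there are exactly $c$ points over $\sigma$, all smooth, and every point over a node is a node with one branch over each branch.
\end{proposition}
\begin{proof}
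The bounds on $c$ leave finitely many values of $e=\chi(O_{X_s})$. For each of them, the stack of pairs $(X,\pi)$ is finite over $\st R_{m\deg f,e}\times S$ by Proposition~\ref{prop:line}. So it suffices to show that the three conditions are closed. This is clear for (c), and it holds for (b) because $D$ is finite and flat over $T$.

For (a), regard $O_P$ and $O_X$ as vector bundles on $\PP^1_T$. The trace form of $f$ gives a map $O_P\to O_P^\vee$ that is injective on fibers. By (F3), it is injective with $T$-flat cokernel. Consider the $O_P$-linear map
\[ \tau\colon O_X\to O_P^\vee,\qquad \tau(a)(h)=\tr_{f\circ\pi}(ah). \]
Over the fiberwise dense open subset of $\PP^1_T$ where $f$ is \'etale, we have $O_P=O_P^\vee$, and $\tau=\tr_\pi$ by transitivity of the trace. By (F3), $\pi$ has a trace if and only if the induced map $O_X\to O_P^\vee/O_P$ is zero. This is a closed condition by (F1).

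Now consider a geometric fiber of an object. The left side of \eqref{eq:rh} is at most $c$ by (c), and the right side is at least $c$ by (b). So both equal $c$, and Lemma~\ref{lem:rh} gives the description of the fiber. It also follows that $\br(\pi|_V)=D$ on every fiber. The discriminant divided by a local equation of $D$ is thus a unit, so $\br(\pi|_V)=D$ over $T$.
\end{proof}

\begin{lemma}\label{lem:coarse}
Let $\rho\colon\orb P\to P$ be a pointed orbinodal curve over $T$. Let $\psi\colon\orb X\to\orb P$ be finite and flat of degree $m$, with $\br\psi=D$. Then the coarse space $X=\spec_P\rho_*O_{\orb X}$ is an object of $\st N(m,D)$, and its formation commutes with base change.
\end{lemma}
\begin{proof}
Compatibility with base change holds because $\rho_*$ is locally given by taking invariants under a finite group, in characteristic zero. Over $V$ we have $X=\orb X$, which is flat over $V$ and generically \'etale on each fiber, so its fibers are reduced. On a chart $O$ at a special point $p$, the \'etale cover $\orb X$ is the product of $\spec O$ with a finite $\mu_r$-set. So $X\times_P\spec O_{P,p}$ is a disjoint union of schemes $\spec O^{\mu_j}$, one for each orbit, where $\mu_j$ is the stabilizer. The ring $O^{\mu_j}$ has the same form as $O$, with coordinate $u^j$, or coordinates $u^j$ and $v^j$.

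It follows from (F3) that $X$ is a reduced cover. It is smooth over the marked points and nodal over the nodes. The map $\rho_*\tr_\psi$ gives (a), and (b) holds by assumption. By the equality case of Lemma~\ref{lem:rh}, $c$ is the number of points over $\sigma$ in a geometric fiber. Over $\Lambda=O_{T,s}$, the preimage of $\sigma$ is then a disjoint union of $c$ schemes of the form $\spec\Lambda[w]/(w^{r/j})$. The trace form of each has a single nonzero entry in the monomial basis. This gives (c).
\end{proof}

\subsection{That $\st H^d$ is locally a retract of a proper stack}

Set $\st H_S=\st H^d\times_{\st M}S$. For a cover $C\to P$, we write $C^d$ for the $d$th fiber power over $P$, with its action of $G$.

\begin{definition}
An object of $\st Y$ over $T$ consists of objects $C$ of $\st N(d,\Sigma)$ and $W$ of $\st N(d^d,d^d\Sigma)$, an action of $G$ on $W$ over $P$, and an equivariant $P$-morphism $q=(q_1,\dots,q_d)\colon W\to C^d$, such that
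\begin{enumerate}
\item[(d)] $q$ is an isomorphism over $U\cap V$;
\item[(e)] all nodes of the geometric fibers of $W|_U$ are balanced.
\end{enumerate}
\end{definition}

Condition (e) makes sense by Proposition~\ref{prop:admissible}. The fibers of $W|_U$ are nodal, and their nodes are the points over the nodes of $P$. The stabilizer of such a node preserves both branches, since they lie over different branches of $P$. So Lemma~\ref{lem:normal} applies to $W|_U$.

\begin{proposition}\label{prop:diagrams}
$\st Y$ is a proper Deligne--Mumford stack over $S$.
\end{proposition}
\begin{proof}
The action and the $q_i$ are finitely many morphisms between reduced covers, subject to some identities. By Proposition~\ref{prop:line}(1), they are parametrized by a stack finite over $\st N(d,\Sigma)\times_S\st N(d^d,d^d\Sigma)$. We show that (d) and (e) are closed conditions.

Consider the following identity between two maps $O_C^{\otimes d}\to O_P$:
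\[ \tr_{W/P}(q_1^*a_1\cdots q_d^*a_d)=\tr_{C/P}(a_1)\cdots\tr_{C/P}(a_d). \]
It is a closed condition by (F1). If (d) holds, then the identity holds over $U\cap V$, and hence everywhere by (F3). Conversely, assume the identity. Over a geometric point of $U\cap V$, both covers are \'etale. Taking the $a_i$ to be characteristic functions of points shows that every point of $C^d$ has exactly one preimage in $W$. This gives (d).

The nodes of the fibers of $W|_U$ form a closed subset of $W$. On the set of nodes fixed by a given $g\in G$, the determinant of $g$ on the cotangent space is a locally constant root of unity. So the unbalanced nodes form a closed set, and its image in $T$ is closed. This image is also stable under generization: at an unbalanced node we have $t=0$ in Lemma~\ref{lem:normal}, and the section $u=v=0$ consists of unbalanced nodes. Hence (e) is both open and closed.
\end{proof}

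\begin{proposition}\label{prop:retract}
There are morphisms $\kappa\colon\st H_S\to\st Y$ and $\lambda\colon\st Y\to\st H_S$ over $S$ with $\lambda\kappa\cong\id$.
\end{proposition}
\begin{proof}
\emph{Step 1: The morphism $\kappa$.}
Given $\orb C\to\orb P$, let $\orb C^d$ be the $d$th fiber power over $\orb P$. It is finite and flat of degree $d^d$. Its trace form is the $d$th tensor power of that of $\orb C$, so its branch divisor is $d\cdot d^{d-1}\Sigma$. Let $C$ and $W$ be the coarse spaces of $\orb C$ and $\orb C^d$, with the induced action and projections. Lemma~\ref{lem:coarse} applies to both, and (d) is clear.

For (e), take a chart $O$ at a node. Over it, $W$ is $(\spec O\times\Phi)/\mu_r$, where $\Phi=\{1,\dots,d\}^d$ and $G$ acts only on $\Phi$. Suppose that $g\in G$ fixes the node given by the orbit of $a\in\Phi$. Then $ga=\zeta a$ for some $\zeta\in\mu_r$. So $g$ acts on the local ring $O^{\mu_j}$ through an element of $\mu_r$, and it scales $u^j$ and $v^j$ by inverse factors.

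\smallskip
\emph{Step 2: The subscheme $Z$.}
To define $\lambda$, we attach a triple as in Proposition~\ref{prop:triples} to an object of $\st Y$ over $T$. Set $C_V=C|_V$. For $g\in G$, let $F_g\subset W|_U$ be the set of points at which the fixed locus of $g$ has one-dimensional fiber over $T$. It is closed, by semicontinuity of fiber dimension.

It is also open, and it suffices to check this at points $w\in F_g$ that are closed in their fibers. By Lemma~\ref{lem:normal} and (e), $g$ acts at $w$ by $u\mapsto\zeta u$ or by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$. As $w$ is not an isolated fixed point of its fiber, $\zeta=1$. So $g$ is the identity near $w$.

Therefore
\[ Z=W|_U\setminus\bigcup_{g\neq1}F_g \]
is a $G$-stable open and closed subscheme of $W|_U$. It is finite over $U$ and flat over $T$, and its formation commutes with base change. Over $U\cap V$, the map $q$ identifies $Z$ with the torsor of orderings of $C_V$. This is $\theta$.

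\smallskip
\emph{Step 3: The quotient $Z/G$ is $U$.}
The sheaf $O_Z^G$ is a direct summand of $O_Z$, so it is $T$-flat and commutes with base change. Thus we may check on geometric fibers that $O_U\to O_Z^G$ is an isomorphism. There $Z$ is reduced and generically a $G$-torsor, so $O_Z^G$ lies between $O_U$ and its normalization. These two agree at smooth points and differ by length one at a node. The map $Z\to U$ does not factor through the normalization of a node, because a point over the node has a branch over each of its branches. Hence $O_Z^G=O_U$.

\smallskip
\emph{Step 4: The charts.}
Let $z\in Z$ lie over a special point $p$, and let $H$ be its stabilizer. By Step 3, we have $O_{P,p}=O_{Z,z}^H$, and the pullback of $Z$ to $\spec O_{P,p}$ is $(G\times\spec O_{Z,z})/H$. Take coordinates as in Lemma~\ref{lem:normal}. By (e) and the definition of $Z$, the character of $H$ on $u$ is injective. It identifies $H$ with some $\mu_r$. If $p$ is a node, then $O_{Z,z}$ is a chart by (e).

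If $p$ is a marked point, then $O_{P,p}=\Lambda[u^r]^{\sh}$, so $\sigma$ has an equation $u^r-a$ with $a$ a non-unit of $\Lambda$. We need $a=0$. For $r=1$, replace $u$ by $u-a$. For $r\geq2$, the trace form of $\Lambda[u]/(u^r-a)$ has the minor
\[ \tr(1)\tr(u^r)-\tr(u)\tr(u^{r-1})=r^2a. \]
By Proposition~\ref{prop:admissible}, this algebra is one of exactly $c$ local factors of the preimage of $\sigma$ in $W$. The factors are orthogonal for the trace form, and the identity element of each has invertible trace. Bordering the minor above with the identity elements of the other $c-1$ factors gives a minor of size $c+1$, equal to a unit times $a$. So $a=0$ by (c).

Thus $(C_V,Z,\theta)$ is a triple as in Proposition~\ref{prop:triples}. The construction is functorial, and it defines $\lambda$.

\smallskip
\emph{Step 5: The composite.}
Start from $\orb C\to\orb P$ and apply $\kappa$. Then $C|_V=\orb C|_V$. The torsor of orderings is open and closed in $\orb C^d|_U$, and it is a scheme. So it is also open and closed in the coarse space $W|_U$. It agrees with $Z$ on the dense open set $W|_{U\cap V}$, and hence equals $Z$. We have canonically recovered the triple of $\orb C\to\orb P$, which gives $\lambda\kappa\cong\id$.
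\end{proof}

\subsection{That $\br$ is proper and Deligne--Mumford}

The last ingredient is formal.

\begin{lemma}\label{lem:formal}
Let $\kappa\colon\st H\to\st Y$ and $\lambda\colon\st Y\to\st H$ be morphisms of stacks over $S$ with $\lambda\kappa\cong\id$. If $\st Y$ has finite diagonal, then $\kappa$ is representable and finite.
\end{lemma}
\begin{proof}
Let $y\in\st Y(T)$. The fiber $F=\st H\times_{\st Y}T$ parametrizes pairs $(x,\alpha\colon\kappa x\to y)$. These have no automorphisms, since $\kappa$ is faithful. Let $I=\Isom_T(\kappa\lambda y,y)$, a finite $T$-scheme, and define $I\to F$ by $\beta\mapsto(\lambda y,\beta)$.

A pair $(x,\alpha)$ determines an isomorphism $\gamma\colon x\cong\lambda\kappa x\to\lambda y$, which identifies $(x,\alpha)$ with $(\lambda y,\alpha\circ\kappa(\gamma)^{-1})$. So $(x,\alpha)\mapsto\alpha\circ\kappa(\gamma)^{-1}$ is a section of $I\to F$. Hence $F$ is the fixed locus of an idempotent endomorphism of $I$. As $I$ is separated over $T$, this is a closed subscheme of $I$.
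\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On a projective nodal curve, the choices of $(\Sigma;\sigma)$ with given $\deg\Sigma$ and $n$ form an open subscheme of the product of a Hilbert scheme of points and a fiber power of the curve. So $\st M$ is algebraic and locally of finite type, by (F2) and Lemma~\ref{lem:projection}.

By Proposition~\ref{prop:triples}, $\st H^d$ is a stack. Let $S\to\st M$ be a morphism from a scheme. We claim that $\st H_S$ is a proper Deligne--Mumford stack over $S$. The claim is \'etale local on $S$, so by Lemma~\ref{lem:projection} we may assume that we are in the setting of Section~\ref{sec:closed}. By Proposition~\ref{prop:diagrams}, $\st Y$ is a proper Deligne--Mumford stack over $S$; in particular its diagonal is finite. By Proposition~\ref{prop:retract} and Lemma~\ref{lem:formal}, $\st H_S$ is finite over $\st Y$. This proves the claim.

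Thus $\br$ is representable by proper Deligne--Mumford stacks. Since $\st M$ is algebraic and locally of finite type, so is $\st H^d$.
\end{proof}

\end{document}
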